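\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\theoremstyle{definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\uA}{\underline{A}}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
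\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\conj}{c}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator*{\colim}{colim}

\title{Stratifying the spectra of bi-incomplete Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balchin, Quigley, and Spitz defined the prime spectrum of a bi-incomplete Tambara functor. When the norms and transfers are indexed by the same transfer system, they decomposed its underlying set into spectra of restricted Tambara functors. We determine the spectrum, with its topology, for every finite group, every compatible pair of transfer systems, and every bi-incomplete Tambara functor. It is stratified by Weyl group quotients of explicit locally closed subsets of Zariski spectra of ordinary rings. In particular, the prime ideals of any complete Tambara functor $T$ are in natural bijection with those of the ring $T(G/G)$. As examples, we compute the spectra of the fixed point and Burnside functors for all groups and all compatible pairs.
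\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}

Fix a finite group $G$. A \emph{$G$-Tambara functor} $T$ assigns a commutative ring $T(G/H)$ to each subgroup $H$, and links these rings by restrictions $\res^H_K$, transfers $\tr_K^H$, norms $\nm_K^H$, and conjugations $\conj_g$ \cite{tambara}. In a \emph{bi-incomplete Tambara functor} only some norms and transfers are present, and a compatible pair of transfer systems $(\cO_m,\cO_a)$ records which ones \cite{BH,chan}. Coefficient systems of rings, Green functors, and complete Tambara functors are the extreme cases.

Prime ideals were introduced by Lewis for Green functors \cite{lewis}, by Nakaoka for complete Tambara functors \cite{nakaoka}, and by Balchin, Quigley, and Spitz for an arbitrary compatible pair \cite{BQS}. The basic problem is to compute the resulting spectrum by means of ordinary commutative algebra. For complete Tambara functors, Hill has asked how to recover it from the affine schemes $\Spec(T(G/H))$; the question is recorded in the introduction of \cite{wisdom}.

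In the complete case there are answers for fixed point functors \cite{4DS} and for the Burnside functor \cite{CG,CCMQSV}. The ghost construction of \cite{4DS} handles arbitrary $T$ when $G=C_p$. For general $G$ and $T$, Chan and Spitz \cite{CS} and Heard \cite{heard} showed that the spectrum is a spectral space, and Wisdom \cite{wisdom} filtered it by the images of the spectra of the restrictions of $T$ to subgroups.

In the bi-incomplete case, the main result is \cite[Theorem A]{BQS}. It applies to \emph{self-compatible} pairs $(\cO,\cO)$ and gives a bijection
\begin{equation}\label{eq:BQS}
\Spec^{(\cO,\cO)}(T)\cong\coprod_{\cO'\in\pi_0\cO}\Spec(i^*_{\cO'}T),
\end{equation}
where $i^*_{\cO'}T$ is the restriction of $T$ to a path component of $\cO$. This leaves three things open. The terms on the right are again spectra of Tambara-like objects, so for the complete transfer system the two sides are the same. The bijection does not describe the topology. Finally, although transfers can be added afterwards \cite[Theorem B]{BQS}, pairs with $\cO_m$ not saturated are reached only when $T$ is multiplicatively cohomological \cite[Theorem C]{BQS}. This paper addresses all three.

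\subsection{Main results}

Let $(\cO_m,\cO_a)$ be any compatible pair and let $T$ be any $(\cO_m,\cO_a)$-Tambara functor. Each of the two transfer systems determines an ideal of the ring $T(G/H)$:
\begin{equation}\label{eq:ideals}
\tau_H=\sum_{\substack{K<H\\ (K,H)\in\cO_a}}\operatorname{im}(\tr_K^H),
\qquad
\varepsilon_H=\bigcap_{\substack{K<H\\ (K,H)\in\cO_m}}\ker(\res^H_K).
\end{equation}
Here $K<H$ denotes a proper subgroup, and an empty intersection is the unit ideal. Inside the Zariski spectrum of $T(G/H)$ we put
\[
X_H=V(\tau_H),\qquad U_H=V(\tau_H)\setminus V(\varepsilon_H).
\]
The Weyl group $W_G(H)$ acts on both. For $\p\in X_H$ there is a largest ideal $P(H,\p)$ of $T$ whose value at $G/H$ lies in $\p$, and this ideal is prime. We write $U_{H,n}$ for the set of $\p\in U_H$ such that $n$ is the least order of a subgroup $J\leq H$ with $\ker(\res^H_J)\subseteq\p$.

\begin{ThmAlpha}[Theorem~\ref{thm:strat}]\label{thm:A}
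The assignment $(H,\p)\mapsto P(H,\p)$ induces a bijection
\[
\coprod_{[H]\leq G}U_H/W_G(H)\xrightarrow{\ \cong\ }\Spec^{(\cO_m,\cO_a)}(T),
\]
where $H$ runs over conjugacy classes of subgroups. It maps each $U_{H,n}/W_G(H)$ homeomorphically onto a locally closed subspace. If $\cO_m$ is saturated, the same holds for each $U_H/W_G(H)$.
\end{ThmAlpha}

The next result says how the strata are glued. Write $K^g=g^{-1}Kg$.

\begin{ThmAlpha}[Theorem~\ref{thm:topology}]\label{thm:B}
For $\p\in X_H$ and $\q\in X_L$, we have $P(H,\p)\subseteq P(L,\q)$ if and only if
\[
(\nm_K^H\circ\conj_g\circ\res^L_{K^g})^{-1}(\p)\subseteq\q
\]
for some $(K,H)\in\cO_m$ and $g\in G$ with $K^g\leq L$. A subset of $\Spec^{(\cO_m,\cO_a)}(T)$ is closed if and only if it is stable under passing to larger primes and its preimage in each $X_H$ is Zariski closed. The space $\Spec^{(\cO_m,\cO_a)}(T)$ is spectral.
\end{ThmAlpha}

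The last assertion extends \cite{CS,heard} to all compatible pairs, as was expected in \cite{BQS}. For self-compatible pairs the strata can be reassembled into a simple formula, which evaluates every term of \eqref{eq:BQS}. Let $\mathrm{Orb}_{\cO}$ be the subcategory of the orbit category generated by the isomorphisms and the projections $G/K\to G/H$ with $(K,H)\in\cO$.

\begin{ThmAlpha}[Theorem~\ref{thm:self}]\label{thm:C}
If $(\cO,\cO)$ is a self-compatible pair and $T$ is an $(\cO,\cO)$-Tambara functor, there is a natural continuous bijection
\[
\colim_{G/H\in\mathrm{Orb}_{\cO}}\Spec(T(G/H))\longrightarrow\Spec^{(\cO,\cO)}(T).
\]
In particular, for every complete Tambara functor $T$ there is a natural continuous bijection from the Zariski spectrum of $T(G/G)$ to the Nakaoka spectrum of $T$.
\end{ThmAlpha}

This bijection need not be a homeomorphism, and Theorem~\ref{thm:B} gives the difference between the two topologies. Together the two theorems answer Hill's question. We also show that Wisdom's strata are always closed, answering a question in \cite{wisdom} (Corollary~\ref{cor:closed}). We weaken the hypothesis of \cite[Theorem C]{BQS} (Corollary~\ref{cor:hull}), and we confirm the prediction of \cite{BQS} that $\underline{\Z}$ has exactly $2^{n+1}-1$ spectra up to homeomorphism over $C_{p^n}$ (Proposition~\ref{prop:count}).

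Several of the ideas have precedents. The form of Theorem~\ref{thm:A} is modeled on Quillen's stratification in group cohomology \cite{quillen}. Describing a prime of a Green functor by one subgroup and an ideal modulo transfers goes back to Lewis \cite{lewis}. The rings $T(G/H)/\tau_H$ and the norm maps between them are the ingredients of the $C_p$ ghost of \cite{4DS}, and our formula for $P(H,\p)$ generalizes the Burnside primes of Calle and Ginnett \cite{CG}. We work with these rings one point at a time, which avoids having to assemble them into a Tambara functor.

\subsection{Outline of the document}

Part~\ref{part:theory} contains the general theory. Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:properties} establishes the two algebraic facts on which the rest depends. In Section~\ref{sec:geometric} we construct all prime ideals and prove Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:strat}. No earlier theorem on Tambara prime ideals is used in these proofs.

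Part~\ref{part:examples} applies the theory to complete Tambara functors (Section~\ref{sec:complete}), to fixed point functors (Section~\ref{sec:fp}), and to Burnside functors (Section~\ref{sec:burnside}).

\part{The structure of the spectrum}\label{part:theory}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bi-incomplete Tambara functors}

\begin{definition}
A \emph{transfer system} $\cO$ is a partial order on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and contains $(K\cap L,L)$ whenever $(K,H)\in\cO$ and $L\leq H$. It is \emph{saturated} if $(K,H)\in\cO$ and $K\leq L\leq H$ imply $(L,H)\in\cO$. The smallest saturated transfer system containing $\cO$ is denoted $\Hull(\cO)$.

A pair $(\cO_m,\cO_a)$ of transfer systems is \emph{compatible} if, for $B,C\leq A$, the conditions $(B,A)\in\cO_m$ and $(B\cap C,B)\in\cO_a$ imply $(C,A)\in\cO_a$.
\end{definition}

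We fix a compatible pair. Let $H^\circ$ be the intersection of all $K$ with $(K,H)\in\cO_m$. The axioms show that $H^\circ$ is normal in $H$, that $(H^\circ,H)\in\cO_m$, that $H^{\circ\circ}=H^\circ$, and that $L\leq H$ implies $L^\circ\leq H^\circ$. Consequently
\begin{equation}\label{eq:circ}
H^\circ\leq K\leq H\quad\Longrightarrow\quad K^\circ=H^\circ.
\end{equation}

A map $f\colon A\to B$ of finite $G$-sets is an \emph{$\cO$-map} if the pair of stabilizers $(G_a,G_{f(a)})$ lies in $\cO$ for all $a\in A$. These maps are closed under composition, pullback, and restriction to $G$-subsets of the source.

We use the definition of an $(\cO_m,\cO_a)$-Tambara functor $T$ from \cite{BH}, expressed through transfer systems as in \cite{chan}. Thus $T$ assigns commutative rings to finite $G$-sets, taking disjoint unions to products. It has ring homomorphisms $\res_f$ for all maps, additive maps $\tr_f$ for $\cO_a$-maps, and unital multiplicative maps $\nm_f$ for $\cO_m$-maps. Transfer and norm along a fold map are addition and multiplication. The operations are functorial and satisfy the following relations.
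\begin{enumerate}
\item \emph{Base change.} Transfers and norms commute with restriction in pullback squares. On orbits this gives the double coset formula
\[
\res^H_L\nm_K^H(x)=\prod_{LhK\in L\backslash H/K}\nm^L_{L\cap hKh^{-1}}\conj_h\res^K_{L^h\cap K}(x)
\]
and its additive analogue for transfers.
\item \emph{Frobenius reciprocity.} We have $\tr_f(x)\,y=\tr_f(x\res_f(y))$.
\item \emph{The exponential formula.} Let $u\colon Z\to A$ be an $\cO_a$-map and $f\colon A\to B$ an $\cO_m$-map. Let $\Pi_fZ$ be the $G$-set of pairs $(b,s)$, where $b\in B$ and $s$ is a section of $u$ over $f^{-1}(b)$. The projection $h\colon\Pi_fZ\to B$ is an $\cO_a$-map, by compatibility, and
\[
\nm_f\tr_u=\tr_h\nm_{f'}\res_{\mathrm{ev}},
\]
where $f'\colon A\times_B\Pi_fZ\to\Pi_fZ$ is the projection and $\mathrm{ev}\colon A\times_B\Pi_fZ\to Z$ is evaluation.
\end{enumerate}
We fix such a $T$. It is \emph{complete} if both transfer systems consist of all inclusions. We abbreviate $\kappa^H_K=\ker(\res^H_K)$.

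\subsection{Ideals}

The following definitions are those of \cite{BQS}.

\begin{definition}
An \emph{ideal} $I$ of $T$ is a family of ideals $I(G/H)\subseteq T(G/H)$ preserved by restrictions, conjugations, and the available transfers and norms. Let $\cM(L,H)$ be the finite, possibly empty, set of maps
\[
\mu=\nm_K^H\circ\conj_g\circ\res^L_{K^g}\colon T(G/L)\to T(G/H),\qquad (K,H)\in\cO_m,\quad K^g\leq L.
\]
The elements $\mu(x)$ are the \emph{multiplicative translates} of $x$. An ideal $P\neq T$ is \emph{prime} if, whenever $x\in T(G/L)$ and $y\in T(G/L')$ lie outside $P$, there are $H\leq G$, $\mu\in\cM(L,H)$, and $\nu\in\cM(L',H)$ with $\mu(x)\nu(y)\notin P(G/H)$.
\end{definition}

The set of primes is denoted $\Spec^{(\cO_m,\cO_a)}(T)$, or simply $\Spec(T)$. Its closed sets are generated by the sets $V(I)=\{P\mid I\subseteq P\}$. Equivalently, the sets $D(x)=\{P\mid x\notin P\}$ form a subbasis of open sets.

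\begin{lemma}\label{lem:compose}
If $\mu\in\cM(L,H)$ and $\nu\in\cM(H,H')$, then $\nu\circ\mu$ is a nonempty pointwise product of members of $\cM(L,H')$.
\end{lemma}

\begin{proof}
Move the restriction in $\nu$ past the norm in $\mu$ by the double coset formula. Then use that norms are multiplicative and that $\cO_m$ is transitive.
\end{proof}

\section{Properties of norms and restrictions}\label{sec:properties}

\subsection{Norms modulo transfers}

By Frobenius reciprocity, the subgroup $\tau_H$ of \eqref{eq:ideals} is an ideal. It contains the image of $\tr_h$ for every $\cO_a$-map $h\colon Z\to G/H$ whose fiber over $eH$ has no $H$-fixed point. The following is standard for complete Tambara functors.

\begin{lemma}\label{lem:norm}
If $(K,H)\in\cO_m$, then $\nm_K^H(0)=0$, and $\nm_K^H$ induces a ring homomorphism $T(G/K)/\tau_K\to T(G/H)/\tau_H$.
\end{lemma}

\begin{proof}
Apply the exponential formula to $f\colon G/K\to G/H$ and a map $u\colon Z\to G/K$. The $H$-fixed points in the fiber of $\Pi_fZ$ over $eH$ correspond to the $K$-fixed points of $u^{-1}(eK)$. If $Z$ is empty then so is $\Pi_fZ$, and we get $\nm_K^H(0)=0$. If $u$ is the fold map there are two fixed points, the constant sections, and we get
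\[
\nm_K^H(x+y)\equiv\nm_K^H(x)+\nm_K^H(y)\pmod{\tau_H}.
\]
If $Z=G/J$ with $J<K$ and $(J,K)\in\cO_a$, there are no fixed points, so $\nm_K^H\tr_J^K$ takes values in $\tau_H$.
\end{proof}

\subsection{Integrality of restrictions}

Integrality results for restrictions are known for complete Tambara functors (compare \cite{SSW}), and the underlying idea is the classical characteristic polynomial of an orbit. We need an incomplete version with control over the coefficients.

\begin{proposition}\label{prop:charpoly}
Let $(K,H)\in\cO_m$, let $n=[H:K]$, and let $x\in T(G/K)$. There are $\sigma_1,\dots,\sigma_n\in T(G/H)$ such that
\begin{equation}\label{eq:charpoly}
x^n+\sum_{k=1}^n(-1)^k\res^H_K(\sigma_k)\,x^{n-k}=0.
\end{equation}
Moreover, $\sigma_n=\nm_K^H(x)$, the elements $\sigma_1,\dots,\sigma_{n-1}$ lie in $\tau_H$, and every ideal of $T$ containing $x$ contains $\sigma_1,\dots,\sigma_n$.
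\end{proposition}

\begin{proof}
For an $\cO_m$-map $f\colon A\to B$ and $k\geq0$, form the $G$-sets
\[
B_k=\{(b,S)\mid b\in B,\ S\subseteq f^{-1}(b),\ |S|=k\},\qquad A_k=\{(a,b,S)\mid (b,S)\in B_k,\ a\in S\}.
\]
The map $B_k\to B$ is an $\cO_a$-map because $\coprod_kB_k=\Pi_f(A\sqcup A)$. The map $A_k\to B_k$ is an $\cO_m$-map because $A_k\subseteq A\times_BB_k$. For $z\in T(A)$ we may therefore define
\[
\sigma_k^f(z)=\tr_{B_k\to B}\nm_{A_k\to B_k}\res_{A_k\to A}(z)\in T(B).
\]
This construction commutes with base change in $B$, and $\sigma_0^f(z)=1$.

Now let $f$ be the projection from $A=G/K$ to $B=G/H$, and put $\sigma_k=\sigma_k^f(x)$. Then $\sigma_n=\nm_K^H(x)$. For $0<k<n$ no $k$-element subset of $H/K$ is fixed by $H$, so $\sigma_k\in\tau_H$. For $k>0$ the map $A_k\to B_k$ is surjective, so $\sigma_k$ is a sum of transfers of nonempty products of multiplicative translates of $x$. Hence it lies in every ideal containing $x$.

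To prove \eqref{eq:charpoly}, pull $f$ back along itself. We have $A\times_BA=\Delta\sqcup Y$, where $\Delta\cong A$ is the diagonal and the first projection $v\colon Y\to A$ has fibers of size $n-1$. The restriction of $x$ along the second projection has the form $(x,y)\in T(\Delta)\times T(Y)$. Put $s_k=\sigma_k^v(y)$ and $s_{-1}=0$, and note that $s_n=0$. Separate the $k$-element subsets of a fiber according to whether they contain the diagonal point. Base change and Frobenius reciprocity then give
\[
\res^H_K(\sigma_k)=s_k+xs_{k-1}\qquad(0\leq k\leq n).
\]
After this substitution the left side of \eqref{eq:charpoly} telescopes to zero.
\end{proof}

\begin{corollary}\label{cor:lyingover}
Let $(K,H)\in\cO_m$, and let $\p$ be a prime of $T(G/H)$.
\begin{enumerate}
\item If $\kappa^H_K\subseteq\p$, then $\p=(\res^H_K)^{-1}(\q)$ for some prime $\q$ of $T(G/K)$.
\item For any such $\q$ and any ideal $I$ of $T$, we have $I(G/H)\subseteq\p$ if and only if $I(G/K)\subseteq\q$.
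\item For any such $\q$, if $\tau_H\subseteq\p$, then $\q=(\nm_K^H)^{-1}(\p)$ and $\tau_K\subseteq\q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is lying over for the integral extension $T(G/H)/\kappa^H_K\subseteq T(G/K)$.

For (2), if $I(G/K)\subseteq\q$ then $I(G/H)\subseteq\p$, since $I$ is closed under restriction. Conversely, suppose $I(G/H)\subseteq\p$ and $x\in I(G/K)$. Then all $\sigma_k$ with $k\geq 1$ lie in $\p$, so \eqref{eq:charpoly} gives $x^n\in\q$.

For (3), equation \eqref{eq:charpoly} reduces to $x^n\equiv\pm\res^H_K\nm_K^H(x)\pmod\q$. So $x\in\q$ if and only if $\nm_K^H(x)\in\p$. The last claim follows from Lemma~\ref{lem:norm}.
\end{proof}

\section{Prime ideals from geometric points}\label{sec:geometric}

A \emph{geometric point} of $T$ is a pair $(H,\p)$ with $\p\in X_H=V(\tau_H)$. The geometric points form the space
\[
X=\coprod_{H\leq G}X_H=\Spec\Big(\prod_{H\leq G}T(G/H)/\tau_H\Big),
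\]
on which $G$ acts by conjugation. Recall that the constructible topology on the spectrum of a ring is compact, and that Zariski closed sets and quasi-compact open sets are closed in it \cite{hochster}.

\subsection{Constructing all primes}

\begin{definition}\label{def:P}
For a geometric point $(H,\p)$, define
\[
P(H,\p)(G/L)=\bigcap_{\mu\in\cM(L,H)}\mu^{-1}(\p).
\]
\end{definition}

By Lemma~\ref{lem:norm}, each $\mu$ is a ring homomorphism modulo $\tau_H$. Hence each $\mu^{-1}(\p)$ is a prime ideal of $T(G/L)$.

\begin{proposition}\label{prop:P}
The family $P(H,\p)$ is a prime ideal of $T$, and for every ideal $I$ of $T$,
\begin{equation}\label{eq:universal}
I\subseteq P(H,\p)\iff I(G/H)\subseteq\p.
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P(H,\p)$. Lemma~\ref{lem:compose} shows that $P$ is closed under restrictions, conjugations, and norms. For transfers, let $(J,L)\in\cO_a$, let $x\in P(G/J)$, and let $\mu=\nm_K^H\conj_g\res^L_{K^g}\in\cM(L,H)$. By the double coset formula, $\conj_g\res^L_{K^g}\tr_J^L(x)$ is a sum of elements of $\tau_K$ and elements of the form $\conj_h\res^J_{K^h}(x)$. The ring homomorphism $T(G/K)\to T(G/H)/\p$ induced by the norm kills the former by Lemma~\ref{lem:norm}, and kills the latter because $x\in P$. Thus $\mu(\tr_J^Lx)\in\p$, and $P$ is an ideal.

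The identity belongs to $\cM(H,H)$, so $P(G/H)\subseteq\p$. This shows that $P\neq T$ and gives the forward implication in \eqref{eq:universal}. The reverse implication holds because ideals are closed under multiplicative translates. Finally, if $x$ and $y$ lie outside $P$, they have translates $\mu(x),\nu(y)\in T(G/H)$ outside $\p$. Their product lies outside $\p$, hence outside $P(G/H)$.
\end{proof}

We obtain a map $\pi\colon X\to\Spec(T)$, which is constant on $G$-orbits by \eqref{eq:universal}. For $x\in T(G/L)$ we have
\begin{equation}\label{eq:preimage}
\pi^{-1}(D(x))\cap X_H=\bigcup_{\mu\in\cM(L,H)}\{\p\in X_H\mid\mu(x)\notin\p\}.
\end{equation}
So $\pi^{-1}(D(x))$ is open and quasi-compact, and $\pi$ is continuous.

\begin{proposition}\label{prop:surjective}
The map $\pi\colon X\to\Spec(T)$ is surjective.
\end{proposition}

\begin{proof}
Let $P$ be prime. Let $F=(x_1,\dots,x_r)$ be a nonempty sequence of elements outside $P$, at arbitrary levels and with repetitions allowed. Call an element $\mu_1(x_1)\cdots\mu_r(x_r)$ an \emph{$F$-product} if its factors are multiplicative translates into a common level. There are finitely many $F$-products. By Lemma~\ref{lem:compose}, every multiplicative translate of an $F$-product is a multiple of an $F$-product.

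\emph{Step 1: some $F$-product lies outside $P$.} This is clear for $r=1$. For $r>1$, take by induction an $(x_1,\dots,x_{r-1})$-product $z\notin P$. Primality gives a product $\mu(z)\nu(x_r)\notin P$. It is a multiple of an $F$-product, which must also lie outside $P$.

\emph{Step 2: some $F$-product has no power in $P$.} Let $c$ bound the cardinalities of all the sets $\cM(L,H)$. Given $n\geq 1$, apply Step 1 to the sequence in which each $x_i$ is repeated $cn$ times. In the resulting product, some translate of each $x_i$ occurs at least $n$ times. Hence $z^n\notin P$ for some $F$-product $z$. Since there are finitely many $F$-products, one of them works for arbitrarily large $n$, and therefore for all $n$.

\emph{Step 3: there is a geometric point $\xi$ such that $\pi(\xi)$ contains $P$ and none of the $x_i$.} Choose an $F$-product $z\in T(G/H)$ as in Step 2, with $|H|$ minimal. For $K<H$, the element $\res^H_K(z)$ is a multiple of an $F$-product at level $G/K$, so it has a power in $P$. Frobenius reciprocity now gives $z^n\tau_H\subseteq P(G/H)$ for large $n$. Choose a prime $\p\supseteq P(G/H)$ with $z\notin\p$. Then $\tau_H\subseteq\p$, and $P\subseteq P(H,\p)$ by \eqref{eq:universal}. No factor of $z$ lies in $\p$, so no $x_i$ lies in $P(H,\p)$.

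The sets $\pi^{-1}(V(P))\cap\pi^{-1}(D(x))$, for $x\notin P$, are closed in the constructible topology of $X$. By Step 3 they have the finite intersection property, so they have a common point $\xi$. Then $\pi(\xi)=P$.
\end{proof}

\subsection{The topology}

\begin{theorem}\label{thm:topology}
Let $T$ be an $(\cO_m,\cO_a)$-Tambara functor.
\begin{enumerate}
\item For geometric points $(H,\p)$ and $(L,\q)$, we have $P(H,\p)\subseteq P(L,\q)$ if and only if $\mu^{-1}(\p)\subseteq\q$ for some $\mu\in\cM(L,H)$.
\item For any subset $C\subseteq X$, the closure of $\pi(C)$ consists of the primes which contain $\pi(\xi)$ for some $\xi\in\overline{C}$. It is of the form $V(I)$.
\item A subset $S\subseteq\Spec(T)$ is closed if and only if $\pi^{-1}(S)$ is closed and $S$ is stable under passing to larger primes.
\item The space $\Spec(T)$ is spectral.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:universal}, the containment holds if and only if $\q$ contains the finite intersection $\bigcap_\mu\mu^{-1}(\p)$. As $\q$ is prime, this happens exactly when it contains one of the terms.

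(2) The primes described lie in $\overline{\pi(C)}$, since $\pi$ is continuous and closed sets are stable under passing to larger primes. Also $\overline{\pi(C)}\subseteq V(I)$ for $I=\bigcap_{\xi\in C}\pi(\xi)$. It remains to show that every member of $V(I)$ is of the kind described.

Let $\fa_H\supseteq\tau_H$ be the intersection of the primes in $C\cap X_H$. Then $\overline{C}\cap X_H=V(\fa_H)$, and
\[
I(G/L)=\bigcap_{H\leq G}\ \bigcap_{\mu\in\cM(L,H)}\mu^{-1}(\fa_H)
\]
is a finite intersection of ideals. By Proposition~\ref{prop:surjective}, a member of $V(I)$ has the form $P(L,\q)$. Then $I(G/L)\subseteq\q$, so $\mu^{-1}(\fa_H)\subseteq\q$ for some $H$ and $\mu$. The multiplicative set $\mu(T(G/L)\setminus\q)$ is thus disjoint from $\fa_H$, and hence from some prime $\p\supseteq\fa_H$. We have $(H,\p)\in\overline{C}$ and $\mu^{-1}(\p)\subseteq\q$, so $P(H,\p)\subseteq P(L,\q)$ by (1).

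(3) The conditions are clearly necessary. For sufficiency, apply (2) to $C=\pi^{-1}(S)$.

(4) The space is $T_0$. Finite intersections of sets $D(x)$, including the whole space, form a basis. They are quasi-compact because their preimages under the continuous surjection $\pi$ are quasi-compact, by \eqref{eq:preimage}. Let $Z$ be closed and irreducible. The sets $\pi^{-1}(Z\cap D(x))$, for those $x$ such that $D(x)$ meets $Z$, are closed in the constructible topology and have the finite intersection property. The image of a common point is a generic point of $Z$.
\end{proof}

\begin{remark}\label{rem:noetherian}
If $X$ is a Noetherian space, then so is its image $\Spec(T)$. By (4), the closed sets are then the finite unions of closures of points, so the containments in (1) determine the topology.
\end{remark}

\section{Stratification by essential points}\label{sec:strat}

The map $\pi$ is usually not injective on $G$-orbits. We now pick out one orbit in each fiber.

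\subsection{Spectra over arbitrary compatible pairs}

\begin{definition}
A geometric point $(H,\p)$ is \emph{essential} if $\p\in U_H$. Equivalently, $\p$ contains no $\kappa^H_K$ with $K<H$ and $(K,H)\in\cO_m$. We set
\[
d(H,\p)=\min\{|J| : J\leq H,\ \kappa^H_J\subseteq\p\},\qquad U_{H,n}=\{\p\in U_H\mid d(H,\p)=n\}.
\]
\end{definition}

The condition $d(H,\p)\leq n$ is closed, so $U_{H,n}$ is locally closed in $\Spec(T(G/H))$. It is stable under $W_G(H)$.

\begin{theorem}\label{thm:strat}
The map $\pi$ induces a bijection
\[
\coprod_{[H]\leq G}U_H/W_G(H)\longrightarrow\Spec^{(\cO_m,\cO_a)}(T).
\]
It maps each $U_{H,n}/W_G(H)$ homeomorphically onto a locally closed subspace. If $\cO_m$ is saturated, the same holds for each $U_H/W_G(H)$.
\end{theorem}

We first show that essential points account for all primes. We then bound the closure of each stratum, which gives both injectivity and the topological claims.

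\begin{proposition}\label{prop:essential}
Every prime of $T$ is $P(H,\p)$ for some essential point $(H,\p)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:surjective}, we can write the prime as $P(H,\p)$ with $|H|$ minimal. Suppose that $\kappa^H_K\subseteq\p$ for some $K<H$ with $(K,H)\in\cO_m$. Parts (1) and (3) of Corollary~\ref{cor:lyingover} give a geometric point $(K,\q)$ with $\p=(\res^H_K)^{-1}(\q)$. By part (2) and \eqref{eq:universal}, the primes $P(H,\p)$ and $P(K,\q)$ contain the same ideals, so they are equal. This contradicts minimality.
\end{proof}

We treat the two families of strata together. In each case we attach to an essential point a conjugation invariant \emph{type} in $\Z^2$, ordered lexicographically.
\begin{itemize}
\item[(a)] For arbitrary $\cO_m$, the strata are the sets $Y=U_{H,n}$, and $t(L,\q)=(d(L,\q),[G:L])$.
\item[(b)] For saturated $\cO_m$, the strata are the sets $Y=U_H$, and $t(L,\q)=([G:L^\circ],|L|)$.
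\end{itemize}
The type takes a constant value $t(Y)$ on each stratum $Y$.

\begin{proposition}\label{prop:boundary}
In either case, let $Y\subseteq U_H$ be a stratum and let $C\subseteq Y$. If $(L,\q)$ is essential and $P(L,\q)\in\overline{\pi(C)}$, then $t(L,\q)\leq t(Y)$. If equality holds, then $(L,\q)$ is conjugate to a point of $\overline{C}\cap Y$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:topology}, there are $\p\in\overline{C}$ and $\mu\in\cM(L,H)$ with $\mu^{-1}(\p)\subseteq\q$. After conjugating $(L,\q)$, we may assume that
\[
\mu=\nm_K^H\res^L_K,\qquad (K,H)\in\cO_m,\quad K\leq L.
\]
It suffices to show that $t(L,\q)\leq t(Y)$, with equality only if $H=K=L$. Indeed, in that event $\p\subseteq\q$, so $\q\in\overline{C}$, and equality of types gives $\q\in Y$.

(a) Let $Y=U_{H,n}$. Let $\mathcal{J}$ be the set of subgroups of $H$ of order $n$ which lie in no $K'<H$ with $(K',H)\in\cO_m$. Each point of $Y$ contains $\kappa^H_J$ for some $J$ of order $n$. This $J$ belongs to $\mathcal{J}$, because the point is essential and $J\leq K'$ implies $\kappa^H_{K'}\subseteq\kappa^H_J$. So $C$ lies in the closed set $\bigcup_{J\in\mathcal{J}}V(\kappa^H_J)$, and we can choose $J\in\mathcal{J}$ with $\kappa^H_J\subseteq\p$.

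Let $x\in\kappa^L_{J\cap K}$. In the double coset formula for $\res^H_J\mu(x)$, the identity double coset contributes the factor
\[
\nm^J_{J\cap K}\res^L_{J\cap K}(x)=0.
\]
Hence $\mu(x)\in\kappa^H_J\subseteq\p$, and so $x\in\q$. This proves that $d(L,\q)\leq|J\cap K|$. If $K\neq H$, then $J\not\leq K$ and $d(L,\q)<n$. If $K=H$, then $d(L,\q)\leq n$ and $[G:L]\leq[G:H]$, where the latter is an equality only if $L=H$.

(b) By \eqref{eq:circ} we have $H^\circ=K^\circ\leq L^\circ$. If this inclusion is strict, then $t(L,\q)<t(Y)$. Otherwise $L^\circ\leq K\leq L$, so $(K,L)\in\cO_m$ by saturation. Since $\kappa^L_K\subseteq\mu^{-1}(\p)\subseteq\q$ and $(L,\q)$ is essential, we get $L=K\leq H$. Thus $|L|\leq|H|$, with equality only if $H=K=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
Surjectivity is Proposition~\ref{prop:essential}. Suppose that two essential points $(H,\p)$ and $(L,\q)$ give the same prime. Apply case (a) of Proposition~\ref{prop:boundary} to $C=\{\p\}$ and to $C=\{\q\}$. We find that the two types are equal. After conjugation we therefore have $L=H$ and $\p\subseteq\q\subseteq w\p$ for some $w\in W_G(H)$. As $w$ has finite order, $\p=w\p$, and so $\p=\q$. This proves injectivity.

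In each of the cases (a) and (b), every prime of $T$ now has a well-defined type. The set $F_{<t}$ of primes of type less than $t$ is a finite union of images of strata. It contains their closures by Proposition~\ref{prop:boundary}, so it is closed. Let $C$ be a $W_G(H)$-stable, relatively closed subset of a stratum $Y\subseteq U_H$. The same proposition gives
\[
\pi(C)=\overline{\pi(C)}\setminus F_{<t(Y)}.
\]
Taking $C=Y$ shows that $\pi(Y)$ is locally closed. For general $C$ it shows that $\pi(C)$ is closed in $\pi(Y)$. Thus the continuous bijection $Y/W_G(H)\to\pi(Y)$ is a closed map.
\end{proof}

\subsection{Spectra over self-compatible pairs}

\begin{theorem}\label{thm:self}
Suppose that $\cO_m=\cO_a=\cO$. For every $H\leq G$ and every prime $\p$ of $T(G/H)$, there is a largest ideal $\beta(H,\p)$ of $T$ whose value at $G/H$ lies in $\p$. It is prime, and $\beta$ induces a continuous bijection
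\[
\colim_{G/H\in\mathrm{Orb}_{\cO}}\Spec(T(G/H))\longrightarrow\Spec^{(\cO,\cO)}(T),
\]
natural in $T$. If $T$ is complete, the source is $\Spec(T(G/G))$.
\end{theorem}

\begin{proof}
The colimit is the space of all pairs $(H,\p)$, modulo conjugation and the relations
\[
(K,\q)\sim(H,(\res^H_K)^{-1}(\q)),\qquad (K,H)\in\cO.
\]
We claim that every pair is equivalent to an essential point. If $\kappa^H_K\subseteq\p$ for some $K<H$ with $(K,H)\in\cO$, this follows from Corollary~\ref{cor:lyingover}(1) and induction on $|H|$. Otherwise $\varepsilon_H\not\subseteq\p$. Since $\cO_m=\cO_a$, Frobenius reciprocity gives $\varepsilon_H\tau_H=0$. So $\tau_H\subseteq\p$, and $(H,\p)$ is itself essential.

By Corollary~\ref{cor:lyingover}(2), the condition $I(G/H)\subseteq\p$ on an ideal $I$ depends only on the class of $(H,\p)$. If $(K,\q)$ is an essential point in this class, \eqref{eq:universal} shows that $\beta(H,\p)$ exists and equals $P(K,\q)$. We thus have maps
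\[
\coprod_{[H]\leq G}U_H/W_G(H)\longrightarrow\colim_{G/H\in\mathrm{Orb}_{\cO}}\Spec(T(G/H))\xrightarrow{\ \beta\ }\Spec(T).
\]
The first is surjective and the composite is bijective by Theorem~\ref{thm:strat}, so both are bijective. The preimage of $V(I)$ in $\Spec(T(G/H))$ is $V(I(G/H))$, so $\beta$ is continuous.

Naturality can be checked on geometric points. A morphism $\varphi$ of $(\cO,\cO)$-Tambara functors pulls geometric points back to geometric points, and $\varphi^{-1}P(K,\q)=P(K,\varphi^{-1}\q)$ by Definition~\ref{def:P}. Finally, in the complete case $G/G$ is terminal in $\mathrm{Orb}_{\cO}$.
\end{proof}

\begin{remark}
The connected components of $\mathrm{Orb}_{\cO}$ are the path components of $\cO$, taken up to conjugacy, and the colimit splits accordingly. The ideal $P(H,\p)(G/L)$ is proper exactly when $L$ contains a conjugate of $H^\circ$, the least member of the component of $H$. So this splitting is the decomposition \eqref{eq:BQS} of \cite{BQS}, with conjugate components identified.
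\end{remark}

\subsection{Changing the norms}

The space $X$ does not depend on $\cO_m$, which makes it easy to compare different choices of norms. Let $\cO_m\subseteq\cO_m'$ both be compatible with $\cO_a$, and let $T$ be an $(\cO_m',\cO_a)$-Tambara functor. We write $P'(H,\p)$ and $U'_H\subseteq U_H$ for the objects formed using $\cO'_m$.

\begin{corollary}\label{cor:change}
Sending a prime to the largest $(\cO'_m,\cO_a)$-ideal contained in it defines a continuous surjection
\[
\rho\colon\Spec^{(\cO_m,\cO_a)}(T)\to\Spec^{(\cO'_m,\cO_a)}(T).
\]
It is bijective if and only if $U_H=U'_H$ for all $H$.
\end{corollary}

\begin{proof}
By \eqref{eq:universal}, an $(\cO'_m,\cO_a)$-ideal $I$ lies in $P(H,\p)$ if and only if it lies in $P'(H,\p)$. Hence $\rho(P(H,\p))=P'(H,\p)$ and $\rho^{-1}(V(I))=V(I)$. By Theorem~\ref{thm:strat}, $\rho$ maps the subset $\coprod_{[H]}U'_H/W_G(H)$ of its source bijectively onto its target. The remaining claims follow.
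\end{proof}

\begin{corollary}\label{cor:hull}
Suppose that $\kappa^H_K$ consists of nilpotent elements for all $(K,H)\in\cO_m$. Then $U_H=X_H$ if $H=H^\circ$, and $U_H$ is empty otherwise. If moreover $\cO'_m\subseteq\Hull(\cO_m)$, then
\[
\Spec^{(\cO_m,\cO_a)}(T)=\Spec^{(\cO'_m,\cO_a)}(T)
\]
as sets of ideals and as spaces.
\end{corollary}

\begin{proof}
The first claim holds because every prime contains the nilpotent elements. By \eqref{eq:circ} and the properties preceding it, the pairs $(K,H)$ with $H^\circ\leq K\leq H$ form a saturated transfer system containing $\cO_m$, and hence containing $\cO'_m$. So if $H=H^\circ$, there is no nontrivial $\cO'_m$-norm into $H$, and $P(H,\p)=P'(H,\p)$. All primes for either pair arise from such $H$, since $U'_H\subseteq U_H$. The two sets of primes therefore agree, and both topologies are generated by the sets $D(x)$.
\end{proof}

\begin{remark}
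A multiplicatively cohomological Tambara functor satisfies $\nm_K^H\res^H_K(x)=x^{[H:K]}$ by definition. Its restriction kernels therefore consist of nilpotents, as noted by Chan \cite{chanmult}, and Corollary~\ref{cor:hull} contains \cite[Theorem C]{BQS}.

The new hypothesis is strictly weaker. Let $G=C_{p^2}$, and take the quotient of the Tambara functor $G/H\mapsto H^{2*}(H;\Z)$ of \cite{tambara} by the ideal of classes in degrees above $2|G|$. Its restriction kernels lie in positive degrees, so they are nilpotent. However, a generator $u\in H^2(G;\Z)$ has $\nm_e^G\res^G_e(u)=0\neq u^{|G|}$. Thus the cohomological condition is not necessary for the conclusion, a point left open in \cite{BQS}.
\end{remark}

\part{Applications and examples}\label{part:examples}

\section{Complete Tambara functors}\label{sec:complete}

In this section all Tambara functors are complete, and $\beta\colon\Spec(T(G/G))\to\Spec(T)$ is the bijection of Theorem~\ref{thm:self}. It carries $V(I(G/G))$ onto $V(I)$ for every ideal $I$.

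Wisdom's \emph{$H$th stratum} of $\Spec(T)$ is the image of the map on spectra induced by the unit $T\to\mathrm{CoInd}_H^G\mathrm{Res}^G_HT$. He asks whether it is always closed \cite{wisdom}. The next result answers this, and complements the going up theorem of \cite{4DS}.

\begin{corollary}\label{cor:closed}
If $\varphi\colon T\to S$ is integral at the level $G/G$, then $\varphi^*\colon\Spec(S)\to\Spec(T)$ is a closed map. In particular, Wisdom's strata are closed for all $G$, $H$, and $T$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:topology}(2), every closed subset of $\Spec(S)$ is some $V(I)$. Naturality of $\beta$ and lying over for rings give
\[
\varphi^*(V(I))=\beta\big(V((\varphi^{-1}I)(G/G))\big)=V(\varphi^{-1}I).
\]
At the level $G/G$ the unit above is $\res^G_H$, which is integral by Proposition~\ref{prop:charpoly}.
\end{proof}

Let $\dim T$ be the supremum of the lengths of chains of primes of $T$. Let $\ell(H)$ be the greatest length of a chain of subgroups of $H$.

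\begin{corollary}\label{cor:dim}
We have $\dim T(G/G)\leq\dim T$. If every $T(G/H)$ is a finitely generated ring, then also
\[
\dim T\leq\dim T(G/G)+\ell(G).
\]
\end{corollary}

\begin{proof}
The first inequality holds because $\beta$ is injective and preserves inclusions. For the second, put $\delta(H,\p)=\dim(T(G/H)/\p)+\ell(H)$. Since $\res^G_H$ is integral, $0\leq\delta\leq\dim T(G/G)+\ell(G)$. It suffices to show that $\delta(L,\q)<\delta(H,\p)$ for essential points with $P(H,\p)\subsetneq P(L,\q)$.

After conjugation, $(\nm_K^H\res^L_K)^{-1}(\p)\subseteq\q$ for some $K\leq H\cap L$. Then $\kappa^L_K\subseteq\q$, so $K=L$. Put $\q'=(\nm_L^H)^{-1}(\p)\subseteq\q$. The norm embeds $T(G/L)/\q'$ in $T(G/H)/\p$. The dimension of a finitely generated domain is the transcendence degree of its fraction field over the prime field, plus one in characteristic zero. Therefore
\[
\dim T(G/L)/\q\leq\dim T(G/L)/\q'\leq\dim T(G/H)/\p.
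\]
So $\delta(L,\q)\leq\delta(H,\p)$. Equality would force $L=H$ and $\q=\q'=\p$, which is excluded.
\end{proof}

The computations below show that, for every $G$, the lower bound is attained by $\underline{\Z}$ and the upper bound by the Burnside functor.

\section{Fixed point Tambara functors}\label{sec:fp}

Let $R$ be a ring with $G$-action. The Tambara functor $\mathrm{FP}(R)$ has levels $R^H$, and we regard it as an $(\cO_m,\cO_a)$-Tambara functor. Its restrictions are injective, so Theorem~\ref{thm:strat} gives a bijection
\[
\Spec^{(\cO_m,\cO_a)}(\mathrm{FP}(R))\cong\coprod_{[H]\,:\,H=H^\circ}\Spec(R^H/\tau_H)/W_G(H).
\]

For the constant functor $\underline{\Z}$, the ideal $\tau_H$ is generated by the indices $[H:K]$ with $K<H$ and $(K,H)\in\cO_a$. The primes are the ideals $P(H,\langle q\rangle)$, where $H=H^\circ$, $q$ is a prime or zero, and $\tau_H\subseteq\langle q\rangle$. The value of this ideal at $G/L$ is $\langle q\rangle$ if $L$ contains a conjugate of $H$, and is $\Z$ otherwise.

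The following count was obtained for $n\leq2$ and predicted in general in \cite{BQS}.

\begin{proposition}\label{prop:count}
As $(\cO_m,\cO_a)$ ranges over the compatible pairs for $C_{p^n}$, the spaces $\Spec^{(\cO_m,\cO_a)}(\underline{\Z})$ fall into exactly $2^{n+1}-1$ homeomorphism types.
\end{proposition}

\begin{proof}
Let $e=H_0<\dots<H_k$ be the subgroups with $H=H^\circ$. Let $S\subseteq\{0,\dots,k\}$ be the set of $i$ with $\tau_{H_i}=0$, so that $0\in S$. For $i\notin S$, the ideal $\tau_{H_i}$ is generated by a positive power of $p$. The points of the spectrum are thus the pairs $(i,q)$ with $i\in S$ or $q=p$. They are ordered by
\[
(i,q)\leq(j,r)\iff i\leq j\text{ and }q\in\{0,r\}.
\]
By Remark~\ref{rem:noetherian}, the pair $(k,S)$ determines the space.

Conversely, the points with infinite closure are the $(i,0)$ with $i\in S$, and the longest chain starting at $(i,0)$ has length $k-i+1$. Since $0\in S$, these lengths determine $(k,S)$.

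It remains to realize each $(k,S)$ with $k\leq n$. Let $\cO_S$ consist of the pairs $(C_{p^i},C_{p^j})$ with $i\leq j$ for which no $s\in S$ satisfies $i<s\leq j$. This is a saturated transfer system containing $\cO_{\{0,\dots,k\}}$. Hence $(\cO_{\{0,\dots,k\}},\cO_S)$ is compatible, and it gives rise to $(k,S)$. The number of types is therefore $\sum_{k=0}^n2^k=2^{n+1}-1$.
\end{proof}

\section{Burnside Tambara functors}\label{sec:burnside}

Let $\uA_G$ be the Burnside Tambara functor, with $\uA_G(G/H)=A(H)$, regarded as an $(\cO_m,\cO_a)$-Tambara functor. Its spectrum is known as a Green functor \cite{lewis} and as a complete Tambara functor \cite{CCMQSV}. All pairs for $C_p$ and $C_{p^2}$, and one pair for $C_{pq}$, are treated in \cite{BQS}. We now compute it in general.

For $J\leq H$ and $p$ a prime or zero, let $\p_H(J,p)$ be the kernel of the map $A(H)\to\Z/p$ which counts $J$-fixed points. Let $O^p(J)$ be the smallest normal subgroup of $J$ with $p$-group quotient, and put $O^0(J)=J$. Dress \cite{dress} proved that the $\p_H(J,p)$ are all the primes of $A(H)$, and that
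\begin{equation}\label{eq:dress}
\p_H(J,p)\subseteq\p_H(I,q)\iff p\in\{0,q\}\text{ and }O^q(J)\text{ is $H$-conjugate to }O^q(I).
\end{equation}

\begin{theorem}\label{thm:burnside}
The primes of $\uA_G$ for the pair $(\cO_m,\cO_a)$ correspond bijectively to the $G$-conjugacy classes of triples $(H,J,p)$, with $J\leq H\leq G$ and $p$ a prime or zero, such that
\begin{enumerate}
\item $p$ does not divide $|W_H(J)|$;
\item $J$ lies in no $K<H$ with $(K,H)\in\cO_a$;
\item $O^p(J)$ lies in no $K<H$ with $(K,H)\in\cO_m$.
\end{enumerate}
The corresponding prime is given by
\[
P(H,J,p)(G/L)=\bigcap_{\substack{(K,H)\in\cO_m\\ g\in G,\ K^g\leq L}}\p_L\big((J\cap K)^g,p\big).
\]
We have $P(H,J,p)\subseteq P(L,I,q)$ if and only if $p\in\{0,q\}$ and there are $(K,H)\in\cO_m$ and $g\in G$ with $K^g\leq L$ and $O^q(J\cap K)^g=O^q(I)$. These containments determine the topology.
\end{theorem}

\begin{proof}
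Write a prime of $A(H)$ as $\p=\p_H(J,p)$ with $|J|$ maximal. Then (1) holds, since otherwise $J$ would be normal of index $p$ in a subgroup defining the same prime. Condition (1) says that $[H/J]\notin\p$. It therefore implies that every subgroup defining $\p$ is $H$-subconjugate to $J$, so it determines $J$ up to $H$-conjugacy.

If $J\leq K<H$ with $(K,H)\in\cO_a$, then $[H/J]=\tr_K^H[K/J]$ lies in $\tau_H$ but not in $\p$. If there is no such $K$, then counting $J$-fixed points kills $\tau_H$. So $\p\in X_H$ if and only if (2) holds. Next, $\kappa^H_K=\bigcap_{I\leq K}\p_H(I,0)$. By \eqref{eq:dress}, this lies in $\p$ if and only if $K$ contains an $H$-conjugate of $O^p(J)$. So $\p\in U_H$ if and only if (2) and (3) hold, and the bijection follows from Theorem~\ref{thm:strat}.

Compatibility, applied with $B=H^\circ$ and $C=H^\circ J$, gives $(H^\circ J,H)\in\cO_a$. By (2), $H^\circ J=H$. Hence $KJ=H$ for every $(K,H)\in\cO_m$, and for a finite $K$-set $Z$ we get
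\[
\mathrm{Map}_K(H,Z)^J\cong\mathrm{Map}_K(H/J,Z)\cong Z^{J\cap K}.
\]
By Lemma~\ref{lem:norm}, the resulting equality of fixed point counts extends additively to $A(K)$. Therefore $(\nm_K^H)^{-1}(\p)=\p_K(J\cap K,p)$, and the formula for the prime is Definition~\ref{def:P}. The containments follow from Theorem~\ref{thm:topology}(1) and \eqref{eq:dress}, after absorbing a conjugation in $L$ into $g$. The last claim is Remark~\ref{rem:noetherian}.
\end{proof}

\begin{example}
If $\cO_a$ is complete, then (2) says that $J=H$, and we abbreviate the prime to $P(H,p)$. If $\cO_m$ is also complete, then (3) says that $H=O^p(H)$. In that case $P(H,p)\subseteq P(L,q)$ if and only if $p\in\{0,q\}$ and $L$ is subconjugate to $H$. This recovers the result of \cite{CCMQSV}. Here $\dim\uA_G=1+\ell(G)$ while $\dim A(G)=1$, so the bijection of Theorem~\ref{thm:C} is not a homeomorphism when $G$ is nontrivial.
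\end{example}

\begin{example}
Let $\cO_a$ be complete, and let the nontrivial pairs of $\cO_m$ be those of the form $(e,H)$. This transfer system is not saturated once $G$ has a nontrivial proper subgroup. The primes are the $P(H,q)$, omitting those for which $q>0$ and $H$ is a nontrivial $q$-group. We have $P(H,q)\subseteq P(L,r)$ if and only if $q\in\{0,r\}$ and either $L=e$ or $O^r(L)\leq H^g\leq L$ for some $g$.

For $G=C_{p^2}$ and $q\neq p$ this gives
\[
P(C_p,q)\subsetneq P(e,q)\supsetneq P(C_{p^2},q),
\]
with the outer two primes incomparable. These are the families $\mathcal{D}_q$, $\mathcal{C}^3_q$, and $\mathcal{F}_q$ found by direct calculation in \cite{BQS}.
\end{example}

\end{document}
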